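\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=1.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{assumption}{Assumptions}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[A first-order phase transition for Coulomb gases]
{A first-order phase transition for Coulomb gases\\ on compact hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Coulomb gas has a first-order phase transition in the
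thermodynamic limit along suitable closed hyperbolic manifolds of dimension
$d=2$ or $d=3$. The manifolds converge locally to hyperbolic space, the background
is uniform, and the density $\rho$ is any fixed small number. The free energy has
a corner at an inverse temperature equivalent, as $\rho\to0$, to $2(d-1)^2/\rho$.
There the energy per particle asymptotically doubles and two phases coexist. The
particles are delocalized at higher temperatures and localized at lower ones. In
every dimension, we show that the gas stays fluid up to this threshold on all
hyperbolic manifolds with a spectral gap and a large injectivity radius. The main
tool is a strictly concave lower bound for the entropy in terms of the Green
energy.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

The subject of this article is the Coulomb gas on a compact Riemannian manifold,
as considered by Garc\'ia-Zelada in \cite{GZ}. The concentration inequality proved
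there, after its Euclidean version \cite{CHM}, shows that the empirical measure is
close to the volume. It does not tell a fluid from a solid, because their
difference is hidden in its error term. We compute the corresponding term of the
free energy for a dilute gas on hyperbolic manifolds and we show that it has a
singularity. We begin with the model and the results.

Let $M$ be a closed connected manifold of dimension $d\geq2$ and constant
curvature $-1$. Denote its volume by $V$, its injectivity radius by $\inj M$ and
the first positive eigenvalue of $-\Delta$ by $\lambda_1$. Put $\mu=\vol/V$. The
Green function $G$ is determined by
$$-\Delta G(x,\cdot)=\delta_x-\frac1V,\qquad \int_M G(x,y)\,d\vol(y)=0 .$$
Given a density $\rho>0$, let $n=\lfloor\rho V\rfloor$. The Coulomb gas, or
one-component plasma, at inverse temperature $\beta>0$ is the probability measure
on $M^n$
$$d\PP_\beta=\frac1{Z_M(\beta)}e^{-\beta H}\,d\mu^{\otimes n},\qquad
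H(x_1,\dots,x_n)=\sum_{i<j}G(x_i,x_j).$$
In the thermodynamic limit, $\rho$ and $\beta$ are fixed and $\inj M\to\infty$, so
that larger and larger balls of $M$ are isometric to balls of the hyperbolic space
$\HH^d$. If $M$ is rescaled to have volume one, this corresponds to
$\beta_n\asymp n^{1+2/d}$ in the notation of \cite{GZ}, the regime where the
microscopic energy competes with the entropy.

In Euclidean space, simulations going back to \cite{BST,CLWH} predict that the gas
freezes at a finite $\beta$ in dimensions two and three. Proving the existence of
a phase transition is one of the main open problems on Coulomb gases; see
\cite{Lewin,Serfaty}. The free energy is given by a variational formula
\cite{LS}. A fluid phase is known in the plane at high temperature \cite{BL}. At
zero temperature, lattices are known to be optimal in dimensions $8$ and $24$
\cite{CKMRV,PS} and, since recently, in dimension two \cite{OAI,MS}. In dimension
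one the gas is a crystal at every temperature \cite{Kunz}. The plasma on $\HH^2$
was studied in \cite{JT}. For hard discs in $\HH^2$, Bowen, Michelen and Perkins
\cite{BMP} proved that the Gibbs measure can fail to be unique. To our knowledge,
no singularity of the free energy at a positive temperature has been established
for a one-component plasma with uniform background in any space of constant
curvature.

We will use throughout the notation
$$h=d-1,\qquad L=\log\frac1\rho,\qquad R=\frac Lh,\qquad
\eps=\sqrt{\frac{\log L}{L}} .$$
A ball of radius $R$ has volume of order $1/\rho$, and $\eps\to0$ as $\rho\to0$.
The normalized energy, inverse temperature and free energy are
$$U=\frac{2h^2}{n\rho L}\,H,\qquad b=\frac{\beta\rho}{2h^2},\qquad
F_M(b)=\frac1{nL}\log Z_M(\beta),$$
so that $\beta H=nL\,bU$. Our main result is the following theorem.

\begin{theorem}[First-order phase transition for Coulomb gases]
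\label{theo: main}
Let $d\in\{2,3\}$. There exist $\rho_0,C>0$ such that, for every fixed
$\rho\in(0,\rho_0)$, there is a sequence $\{M_k\}$ of closed hyperbolic
$d$-manifolds with $\inj M_k\to\infty$ and with the following properties.
\begin{enumerate}
\item The limit $F(b)=\lim_kF_{M_k}(b)$ exists for every $b>0$.
\item The function $F$ is not differentiable at some point $b_c$, and
$$|b_c-1|\leq C\eps,\qquad |F'(b_c-)-1|\leq C\eps,\qquad
|F'(b_c+)-2|\leq C\eps .$$
\item There are inverse temperatures $\beta_k\to\beta_c=2h^2b_c/\rho$ such that,
on $M_k$,
$$\PP_{\beta_k}(|U+1|\leq C\eps)\to\frac12\qquad\text{and}\qquad
\PP_{\beta_k}(|U+2|\leq C\eps)\to\frac12 .$$
\end{enumerate}
\end{theorem}

So the latent heat per particle is $(1+O(\eps))\,\rho L/(2h^2)$. For $d=2$ the
$M_k$ are surfaces tiled by equilateral triangles, the analogues of flat tori
commensurate with the triangular lattice. For $d=3$ they are covers of a Dehn
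filling of the figure-eight knot complement.

The transition comes from a non-asymptotic concentration inequality with two
wells. For $\kappa\in(0,1]$ we call $M$ \emph{$\kappa$-admissible} if
$$\lambda_1\geq h^2\,\frac\kappa2\Big(1-\frac\kappa2\Big)
\qquad\text{and}\qquad \inj M\geq10R .$$

\begin{theorem}[Concentration inequality for the energy]
\label{theo: concentration}
Let $d\geq2$ and $\kappa\in(0,1]$. There exist $\rho_0,C>0$ such that, if
$\rho<\rho_0$ and $M$ is $\kappa$-admissible, then for every $b\in(0,1]$ and
$r\geq0$
\begin{align*}
|F_M(b)-\max(b,2b-1)|&\leq C(1+b)\eps,\\
\PP_\beta\big(\dist(U,\{-1,-2\})\geq r\big)
&\leq\exp\big(-nL\,[\min(b,\kappa/4)\,r-C(1+b)\eps]\big),\\
\PP_\beta\big((1-b)(U+3/2)\leq0\big)
&\leq\exp\big(-nL\,[\,|1-b|/2-C(1+b)\eps]\big).
\end{align*}
The manifolds of Theorem \ref{theo: main} are $\kappa$-admissible for a $\kappa$
that does not depend on $\rho$, and on them the three inequalities hold for every
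$b>0$.
\end{theorem}

In particular, to leading order, no admissible manifold lets the gas leave the
well $U\approx-1$ before $b=1$. The next theorem shows in which sense the
transition is a freezing. At low temperature a small fraction of the particles
confines most of the others to a volume $\rho^{-o(1)}$ per particle, out of the
available $\rho^{-1}$.

\begin{theorem}[Delocalization and localization]
\label{theo: localization}
Let $M$ be one of the manifolds of Theorem \ref{theo: main} and let
$\alpha\in(0,1)$. For each $b\neq1$ there is a constant $C_b$, depending only on
$b$, such that the following holds.
\begin{enumerate}
\item If $b<1$, then $\PP_\beta(x_n\in\Omega)\leq C_b\eps/\alpha$ for every
$m\leq n/2$ and every measurable family of sets $\Omega=\Omega(x_1,\dots,x_m)$
with $\mu(\Omega)\leq\rho^\alpha$.
\item If $b>1$, then $\PP_\beta(x_n\in\Omega)\geq1-C_b\eps/\alpha$ for some
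$m\leq n/L$ and some measurable family of sets $\Omega=\Omega(x_1,\dots,x_m)$
with $\mu(\Omega)\leq\rho^{1-\alpha}$.
\end{enumerate}
\end{theorem}

Negative curvature is essential in the proofs, and the Euclidean conjecture is not
settled here. Neither do we claim that the frozen configurations are close to one
particular lattice.

The mechanism is the following. In $\HH^d$, the Green function times the area of
the sphere tends to $1/h$. The energy per particle is therefore about $-\rho/(2h)$
times the radius of the hole that surrounds a particle. A hole of radius $R$ costs
almost no entropy. A hole of radius $2R$ requires a dense packing and costs an
entropy $L$ per particle. This explains the two branches $b$ and $2b-1$. To get a
true corner at fixed $\rho$ we must also exclude all intermediate energies. The
reason they are unlikely is that, on an expander, freezing a fraction $s$ of the
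particles costs entropy $sL$ but gains strictly less than a fraction $s$ of the
energy.

Section \ref{sec: general} reduces the problem to an energy-entropy comparison and
to a lower bound on the partition function. It is a version of the forbidden gap
argument (see \cite{BK}). In Section \ref{sec: regularization} we smear the
charges, following Onsager and \cite{LN}, and we build two trial states. The
energy-entropy comparison, which is the core of the article, is proved in Section
\ref{sec: entropy}. It combines the pinning lemma of \cite{Montanari,RT}, used in
the spirit of the lower tail bounds of Kozma and Samotij \cite{KS}, with a
multiscale form of the expander mixing lemma. The manifolds are constructed in
Section \ref{sec: manifolds}, and Section \ref{sec: final} concludes.

\section{Link to an energy-entropy comparison and a lower bound on the partition
function}
\label{sec: general}

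Here $\nu$ is a probability measure on any measurable space and $U$ is a
measurable function on that space, finite almost everywhere. Fix $\kappa\in(0,1]$
and two positive numbers $v$ and $\theta$ with $1+v\leq e^{v\theta}$. For $b>0$ let
$$F(b)=\frac1v\log\int e^{-vbU}d\nu,\qquad d\mathsf P_b=e^{-v(bU+F(b))}d\nu .$$
The function
$$\Psi(y)=\kappa\sqrt y+(1-\kappa)y,\qquad y\geq0,$$
is increasing and subadditive, and $y\leq\Psi(y)\leq\sqrt y$ on $[0,1]$.

\begin{assumption}
We consider the two conditions
\begin{gather}
\tag{A}\label{eq: A}
U\geq-2-\theta\quad\text{and}\quad
\nu(U\leq-1-y)\leq e^{-v(\Psi(y)-\theta)}\ \text{ for all }y\in[0,1],\\
\tag{B}\label{eq: B}
F(b)\geq\max(b,2b-1)-(1+b)\theta .
\end{gather}
\end{assumption}

Let $\bar U=\max(U,-2)$. For $x\geq-2$ write $y=(-1-x)_+$ and define
\begin{align*}
I_b(x)&=bx+\Psi(y)+\max(b,2b-1)\\
&=b(x+1)_++\kappa(\sqrt y-y)+\big[(1-b)y+(b-1)_+\big].
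\end{align*}
The three terms of the second line are non-negative, and
$\sqrt y-y\geq\frac14\min(y,1-y)$. Hence
\begin{equation}
\label{eq: rate}
I_b(x)\geq\min\Big(b,\frac\kappa4\Big)\dist(x,\{-1,-2\}),\qquad
I_b(x)\geq\frac{|1-b|}2\ \text{ if }(1-b)\Big(x+\frac32\Big)\leq0 .
\end{equation}

\begin{theorem}[General concentration inequality]
\label{theo: general}
Under \eqref{eq: A} we have $F(b)\leq\max(b,2b-1)+2(1+b)\theta$. If \eqref{eq: B}
also holds at $b$, then for every event $E$
$$\mathsf P_b(E)\leq
\exp\Big(-v\Big[\inf_EI_b(\bar U)-3(1+b)\theta\Big]\Big).$$
\end{theorem}

\begin{proof}
Let $Y=(-1-\bar U)_+\in[0,1]$. By \eqref{eq: A},
$$\int e^{v\Psi(Y)}d\nu=1+\int_0^1ve^{vs}\,\nu(\Psi(Y)>s)\,ds
\leq1+ve^{v\theta}\leq e^{2v\theta}.$$
Since $bU+\Psi(Y)\geq I_b(\bar U)-\max(b,2b-1)-b\theta$, we get
$$\int_Ee^{-vbU}d\nu\leq
\exp\Big(v\Big[\max(b,2b-1)-\inf_EI_b(\bar U)+(b+2)\theta\Big]\Big).$$
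Both claims follow.
\end{proof}

\begin{corollary}[Corner of the free energy]
\label{cor: corner}
Consider a sequence of such systems, with the same $\kappa$ and $\theta$ and with
$v_k\to\infty$. Suppose that they satisfy \eqref{eq: A}, and \eqref{eq: B} for all
$b>0$. Suppose also that $r=40\theta/\kappa$ is smaller than a suitable absolute
constant. Then, along a subsequence, the free energies converge on $(0,\infty)$ to
a function $F$, and there is $b_c=1+O(r)$ with
$$|F'(b_c-)-1|\leq r,\qquad |F'(b_c+)-2|\leq r .$$
Moreover there are $b_k\to b_c$ such that $\mathsf P_{b_k}(|U+1|\leq r)$ and
$\mathsf P_{b_k}(|U+2|\leq r)$ both tend to $1/2$.
\end{corollary}

\begin{proof}
The free energies are convex and locally uniformly bounded, so a subsequence
converges to a convex function $F$. By Theorem \ref{theo: general} and
\eqref{eq: rate},
\begin{equation}
\label{eq: forbidden}
\mathsf P_b\big(\dist(U,\{-1,-2\})>r\big)\leq e^{-v_k\theta}
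\qquad\text{for all }b\in[1/2,2].
\end{equation}
If $F$ is differentiable at $b\in(1/2,2)$, Chernoff's bound shows that
$U\to-F'(b)$ in $\mathsf P_b$-probability. So $F'(b)$ is within $r$ of $1$ or of
$2$. By monotonicity there is $b_c\in[1/2,2]$ such that the first case occurs to
the left of $b_c$ and the second one to the right. Integrating gives
$F(2)-F(1/2)=7/2-b_c+O(r)$. On the other hand this difference is $5/2+O(\theta)$,
by \eqref{eq: B} and Theorem \ref{theo: general}. Thus $b_c=1+O(r)$ is an interior
point, and the bounds on the one-sided derivatives follow.

The continuous functions $b\mapsto\mathsf P_b(U\leq-3/2)$ tend to $0$ at almost
every point of $(1/2,b_c)$ and to $1$ at almost every point of $(b_c,2)$. Hence
they take the value $1/2$ at points $b_k\to b_c$, and we conclude by
\eqref{eq: forbidden}.
\end{proof}

We will apply this with $\nu=\mu^{\otimes n}$, $v=nL$ and $\theta=C\eps$.

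\section{Regularization of the energy by balls}
\label{sec: regularization}

In this section and in the next one, $M$ is $\kappa$-admissible and $\rho$ is
small. Constants depend only on $d$ and $\kappa$ unless stated otherwise. Notice
that $\inj M\geq10R$ implies $n\geq c\rho^{-9}$, so terms of order $1/n$ are
absorbed by those of order $1/L$.

Let $|S_r|$ and $|B_r|$ be the area of a sphere and the volume of a ball of radius
$r$ in $\HH^d$. The former is proportional to $\sinh^hr$. Denote by $\sigma_r$ and
$A_r$ the operators of averaging over spheres and balls of radius $r$. They act on
functions on $\HH^d$ and on $M$. They commute, they preserve positivity and
integrals, and they are self-adjoint contractions of $L^2$. A radial function $k$
on $\HH^d$ whose support has radius less than $\inj M$ defines a kernel
$k(x,y)=k(\dist(x,y))$ on $M$.

The Green function of $\HH^d$ is $g(r)=\int_r^\infty|S_s|^{-1}ds$. Since
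$|S_s|\geq e^{h(s-r)}|S_r|$ for $s\geq r$,
\begin{equation}
\label{eq: gS}
g(r)|S_r|\leq1/h .
\end{equation}
We also write $G$ for the integral operator of kernel $G$ on $L^2(\vol)$. It
satisfies $0\leq G\leq1/\lambda_1$ as an operator.

\begin{lemma}[Newton's theorem]
\label{lem: newton}
Let $A$ be a product of at most four operators $A_{T_i}$, with
$T=\sum T_i<\inj M$, and let $k=g-Ag$. Then $0\leq k\leq g$, $k(r)=0$ for
$r\geq T$, and $\int_{\HH^d}k=T/h+O(1)$. On $M$ we have
$$G(x,y)=(AG)(x,y)+k(x,y)-\frac1V\int_{\HH^d}k .$$
\end{lemma}

\begin{proof}
The potential of the uniform measure on a sphere is $\sigma_sg=\min(g,g(s))$. So
$g-\sigma_sg$ is non-negative, it vanishes outside $B_s$, and its integral is
$\int_0^s|B_r|/|S_r|\,dr=s/h+O(1)$. Averaging over $s\in[0,T]$ with weight
$|S_s|/|B_T|$ proves the first claims for one factor. For several factors use
$g-AA'g=(g-Ag)+A(g-A'g)$. Finally, as functions of $y$, both $G-AG$ and
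$k-V^{-1}\int k$ have mean zero and Laplacian $A\delta_x-\delta_x$.
\end{proof}

\subsection{Lower bound for the energy}

Let $k_R=g-A_R^2g$ and, for $\tau\in(0,2]$, let
$u(\tau)=h\,k_R(\tau R)|S_{\tau R}|$. By \eqref{eq: gS} and Lemma
\ref{lem: newton},
\begin{equation}
\label{eq: u}
0\leq u\leq1,\qquad\int_0^2(1-u)\,d\tau\leq\frac CL .
\end{equation}
For $\tau\in[0,2]$ let $a_\tau$ be the kernel, with respect to $\vol$, of
$A_1\sigma_{\tau R}A_1$. Polar coordinates give
$A_1^2k_R=Lh^{-2}\int_0^2u(\tau)a_\tau\,d\tau$. We will need the bounds
\begin{equation}
\label{eq: a}
0\leq a_\tau\leq Ce^{-\tau L},\qquad a_0\leq CL\int_0^2u(\tau)a_\tau\,d\tau .
\end{equation}
The first one holds because a unit ball contains at most a fraction $Ce^{-hr}$ of
any sphere of radius $r$. For the second one, notice that
$\sup A_Rg=|B_R|^{-1}\int_{B_R}g\leq CL\rho$. So $k_R\geq g(4)/2$ on $B_4$, and
$A_1^2k_R\geq g(4)/2$ on $B_2$, which is the support of $a_0$.

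Define
$$W=\frac1{n\rho}\sum_{i\neq j}\int_0^2u(\tau)\,a_\tau(x_i,x_j)\,d\tau\ \geq0 .$$
This is essentially the integral, over $\tau\in[0,2]$, of the empirical pair
correlation at distance $\tau R$.

\begin{proposition}[Comparison between the energy and the pair correlation]
\label{prop: UW}
We have $U\geq W-2-C/L$ on $M^n$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem: newton} with $A=A_1^2A_R^2$. Then
$k=(g-A_1^2g)+A_1^2k_R\geq A_1^2k_R$ and $\int k=2L/h^2+O(1)$. Let
$\chi_i=A_1A_R\delta_{x_i}$. Since $0\leq G\leq1/\lambda_1$ on $L^2(\vol)$,
$$\sum_{i\neq j}(AG)(x_i,x_j)\geq-\sum_i\langle\chi_i,G\chi_i\rangle
\geq-\frac n{\lambda_1|B_R|}\geq-Cn\rho .$$
Therefore $2H\geq n\rho Lh^{-2}(W-2)-Cn\rho$.
\end{proof}

\subsection{Lower bounds for the partition function}

\begin{proposition}[Fluid trial state]
\label{prop: fluid}
For every $b>0$ we have $F_M(b)\geq b-C(1+b)/L$.
\end{proposition}

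\begin{proof}
Choose $T$ with $|B_T|=1/(4\rho)$, so that $T=R+O(1)$. Take any points
$x_1,\dots,x_m$ with $m<n$ and put $\Phi=\sum_{i\leq m}GA_T\delta_{x_i}$. This
function has mean zero and $\Delta\Phi\leq\rho$. Let $a$ be a median of $\Phi$ and
let $f=(a-\Phi)_+$. As $f$ vanishes on at least half of $M$, we have
$\int f^2d\mu\geq2(\int f\,d\mu)^2$. Thus
$$\lambda_1\Big(\int f\,d\mu\Big)^2\leq\lambda_1\operatorname{Var}_\mu f
\leq\int|\nabla f|^2d\mu=\int f\Delta\Phi\,d\mu\leq\rho\int f\,d\mu ,$$
and so $a\leq\int f\,d\mu\leq\rho/\lambda_1$. The balls $B(x_i,T)$ cover at most a
quarter of $M$. Hence the points $y$ outside these balls with $\Phi(y)\leq a$ form
a set of $\mu$-measure at least $1/4$. By Lemma \ref{lem: newton} they satisfy
$$\sum_{i\leq m}G(x_i,y)\leq-\frac mV\,\frac L{h^2}+C\rho .$$
Choosing the points one after another in these sets, we obtain
$\mu^{\otimes n}(U\leq-1+C/L)\geq4^{-n}$, which implies the claim.
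\end{proof}

We say that $M$ \emph{holds a crystal with constant $K$} if there are a number
$T\in[R-K\log L,R+K]$ and Borel sets $E_1,\dots,E_n\subset M$ such that, with
$\chi_i=1_{E_i}/\vol(E_i)$,
\begin{equation}
\label{eq: crystal}
\vol(E_i)\geq1,\qquad\dist(E_i,E_j)\geq2T\ \text{ for }i\neq j,\qquad
\|A_T\chi_i\|_{L^2(\vol)}^2\leq K\rho .
\end{equation}

\begin{proposition}[Solid trial state]
\label{prop: solid}
If $M$ holds a crystal with constant $K$, then
$F_M(b)\geq2b-1-C(1+b)\eps^2$ for every $b>0$. Here $C$ and the required smallness
of $\rho$ also depend on $K$.
\end{proposition}

\begin{proof}
Let $\bar H$ be the mean of $H$ over $E_1\times\dots\times E_n$. Apply Lemma
\ref{lem: newton} with $A=A_T^2$. The kernel $k$ vanishes on $E_i\times E_j$ for
$i\neq j$, and the functions $A_T\chi_i$ are orthogonal. Therefore
$$2\bar H=\sum_{i\neq j}\langle A_T\chi_i,GA_T\chi_j\rangle
-\frac{n(n-1)}V\Big(\frac{2T}h+O(1)\Big)
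\leq\frac{Kn\rho}{\lambda_1}-\frac{n\rho L}{h^2}(2-C\eps^2).$$
By symmetry and Jensen's inequality,
$Z_M(\beta)\geq n!\,V^{-n}e^{-\beta\bar H}\geq(\rho/2e)^ne^{-\beta\bar H}$.
\end{proof}

\section{Energy-entropy comparison in compact hyperbolic manifolds}
\label{sec: entropy}

The following theorem, together with Proposition \ref{prop: UW}, gives Assumption
\eqref{eq: A}.

\begin{theorem}[Comparison between energy and entropy]
\label{theo: tail}
For every $y\in[0,1]$,
$$\mu^{\otimes n}(U\leq-1-y)\leq\exp\big(-nL\,[\Psi(y)-C\eps]\big).$$
\end{theorem}

The proof has two steps. First we reveal a few particles, after which two of the
remaining ones are almost independent. Then we show that two independent particles
can avoid the distances between $R$ and $2R$ only if their law is very
concentrated. In this section, norms and scalar products are those of $L^2(\mu)$.

\subsection{Conditioning on a few particles}

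Denote the relative entropy by $D(\cdot\|\cdot)$. Let $Q$ be a symmetric
probability measure on $M^n$ with $D(Q\|\mu^{\otimes n})<\infty$, and let
$m\leq n-2$. Given $x_1,\dots,x_m$, let $q$ be the conditional law of $x_{m+1}$
and let $q^{(2)}$ be that of $(x_{m+1},x_{m+2})$. We identify them with their
densities with respect to $\mu$ and $\mu^{\otimes2}$. The conditional mutual
information is $\mathcal I=D(q^{(2)}\|q\otimes q)$. These three objects are
functions of $x_1,\dots,x_m$.

\begin{lemma}[Pinning]
\label{lem: pinning}
Write $D(Q\|\mu^{\otimes n})=snL$. For every $m$ we have
$\EE D(q\|\mu)\leq snL/(n-m)$. If $s\leq2$, there is $m\leq n/L$ such that
$$\EE D(q\|\mu)\leq sL+4\qquad\text{and}\qquad\EE\,\mathcal I\leq CL^2/n .$$
\end{lemma}

\begin{proof}
Let $D_m$, for $0\leq m<n$, be the mean relative entropy of $x_{m+1}$ given
$x_1,\dots,x_m$. By the chain rule $\sum_mD_m=snL$. By symmetry,
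$D_{m+1}-D_m=\EE\,\mathcal I\geq0$. So $0\leq D_m\leq snL/(n-m)$. For
$m_0=\lfloor n/L\rfloor$ this gives $D_{m_0}\leq sL+4$, and one of the first $m_0$
increments is at most $D_{m_0}/m_0$.
\end{proof}

\subsection{Pair correlation of almost independent particles}

To an eigenvalue $\lambda$ of $-\Delta$ we associate a number $\eta\in[0,1/2]$. It
is defined by $\lambda=h^2\eta(1-\eta)$ if $\lambda\leq h^2/4$, and $\eta=1/2$
otherwise. By admissibility, $\eta\geq\kappa/2$ whenever $\lambda\neq0$.

\begin{lemma}[Spherical functions]
\label{lem: spherical}
The operator $\sigma_r$ acts on the $\lambda$-eigenspace as a real scalar
$\phi_\lambda(r)$, and $|\phi_\lambda(r)|\leq C(1+r)e^{-\eta hr}$. If
$\lambda\leq h^2/4$, then $\phi_\lambda(r)\geq e^{-\eta hr}$.
\end{lemma}

\begin{proof}
Write $\lambda=h^2z(1-z)$ with $\operatorname{Re}z=\eta$. By
\cite[Chapter IV]{Helgason}, $\phi_\lambda(r)$ is the average of $w^{-hz}$, where
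$w=e^{-r}\cos^2(\omega/2)+e^r\sin^2(\omega/2)$ and $\omega\in[0,\pi]$ has density
proportional to $\sin^{h-1}\omega$. The lower bound follows from $w\leq e^r$. For
the upper bound we use $w^{-h\eta}\leq e^{hr(1/2-\eta)}w^{-h/2}$ and
$w\geq ce^r(e^{-2r}+\omega^2)$, together with
$\int_0^\pi(e^{-2r}+\omega^2)^{-h/2}\omega^{h-1}d\omega\leq C(1+r)$.
\end{proof}

\begin{proposition}[A small pair correlation forces concentration]
\label{prop: key}
Let $m\leq n/L$ and $y\in[0,1]$. Fix a value of $(x_1,\dots,x_m)$ for which the
conditional law of the other particles is symmetric, $\mathcal I\leq L^4/n$ and
$\EE[W\mid x_1,\dots,x_m]\leq1-y$. Then
$$\Psi(y)\leq\int_M\min\Big(1,\frac{\log^+q}L\Big)\,q\,d\mu+C\eps .$$
\end{proposition}

\begin{proof}
Let $\delta=20\eps^2/\kappa$, so that $e^{-\kappa\delta L/2}=L^{-10}$.

\emph{Step 1: passing to the product measure.} For $\tau\in[0,2]$ define
$$P(\tau)=V\int a_\tau\,q^{(2)}\,d\mu^{\otimes2},\qquad
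p(\tau)=V\int a_\tau\,(q\otimes q)\,d\mu^{\otimes2}
=\langle A_1q,\sigma_{\tau R}A_1q\rangle .$$
Keeping in $W$ only the $(n-m)(n-m-1)$ pairs of unrevealed particles, we find
\begin{equation}
\label{eq: P}
\int_0^2uP\,d\tau\leq1-y+\frac CL\leq2 .
\end{equation}
The relative entropy dominates the squared Hellinger distance, that is,
$\int(\sqrt{q^{(2)}}-\sqrt{q\otimes q})^2d\mu^{\otimes2}\leq\mathcal I$. The
triangle inequality in $L^2(a_\tau\mu^{\otimes2})$ and \eqref{eq: a} then give
\begin{equation}
\label{eq: hellinger}
\big|\sqrt{p(\tau)}-\sqrt{P(\tau)}\big|^2
\leq V\,\mathcal I\,\sup a_\tau\leq CL^4e^{(1-\tau)L}.
\end{equation}
For $\tau\geq1+\delta$ the right-hand side is at most $CL^{-16}$, so that
\begin{equation}
\label{eq: p}
\int_{1+\delta}^2up\,d\tau\leq1-y+\frac CL .
\end{equation}
By \eqref{eq: a} and \eqref{eq: P} we also have $P(0)\leq CL$. Hence
$\|A_1q\|^2=p(0)\leq CL^4e^L$.

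\emph{Step 2: decomposition into levels.} Let $J=\lceil L\rceil$. Call
\emph{level} of $x$ the number $\min(1,L^{-1}\log^+q(x))$ rounded up to a multiple
of $1/J$. For $t\in\{0,1/J,\dots,1\}$ let $q_t$ be $q$ times the indicator of the
points of level $t$, and put
$$f_t=A_1q_t,\qquad w_t=\int q_t\,d\mu=\int f_t\,d\mu .$$
Then $\sum_tw_t=1$, and it is enough to prove that
$\Psi(y)\leq\sum_ttw_t+C\eps$. For $t<1$ we have $q_t\leq e^{tL}$, while
$0\leq f_1\leq A_1q$. So, for every $t$,
\begin{equation}
\label{eq: ft}
\|f_t\|^2\leq CL^4e^{tL}.
\end{equation}

\emph{Step 3: the distance over which a level spreads out.} Let $\Lambda_s$ be the
operator that kills the constants and multiplies every other eigenfunction by
$e^{-\eta sL}$. Define
$$t^*=\max(t,1/2),\qquad\psi(t)=\min(t/\kappa,\,t^*)\in[0,1].$$
We claim that
\begin{equation}
\label{eq: spread}
\|\Lambda_{\psi(t)}f_t\|^2\leq CL^5 .
\end{equation}
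Since $\eta\geq\kappa/2$, we have
$\|\Lambda_{t/\kappa}f_t\|^2\leq e^{-tL}\|f_t\|^2\leq CL^4$. It remains to bound
$\Lambda_{t^*}f_t$. By \eqref{eq: u} there is a constant $C_1$ such that the
integral of $u$ over $[2t^*-C_1/L,2t^*]$ is at least $1/L$. By \eqref{eq: P} this
interval contains a point $\tau$ with $P(\tau)\leq2L$. As $\tau\geq1-C_1/L$,
\eqref{eq: hellinger} gives $p(\tau)\leq CL^4$. Lemma \ref{lem: spherical} shows
that, for every eigenvalue,
$$\phi_\lambda(\tau R)\geq e^{-2\eta t^*L}-CLe^{-t^*L}.$$
Indeed, we use its lower bound if $\lambda\leq h^2/4$, and its upper bound with
$\eta=1/2$ otherwise. Since $0\leq f_t\leq A_1q$, we get
$$\|\Lambda_{t^*}f_t\|^2
\leq\langle f_t,\sigma_{\tau R}f_t\rangle+CLe^{-t^*L}\|f_t\|^2
\leq p(\tau)+CL^5 .$$
This proves \eqref{eq: spread}.

\emph{Step 4: mixing between two levels.} Take two levels $t$ and $t'$. If
$\psi(t)+\psi(t')+\delta\leq\tau\leq2$, then Lemma \ref{lem: spherical}, the
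Cauchy-Schwarz inequality and \eqref{eq: spread} give
$$\big|\langle f_t,\sigma_{\tau R}f_{t'}\rangle-w_tw_{t'}\big|
\leq CLe^{-\kappa\delta L/2}\,\|\Lambda_{\psi(t)}f_t\|\,
\|\Lambda_{\psi(t')}f_{t'}\|\leq CL^{-4}.$$
For the other values of $\tau$ we only use
$\langle f_t,\sigma_{\tau R}f_{t'}\rangle\geq0$. Summing over the pairs of levels,
$$p(\tau)\geq\sum_{t,t'}w_tw_{t'}\,
1_{\{\psi(t)+\psi(t')+\delta\leq\tau\}}-\frac CL .$$
The sum lies in $[0,1]$. We multiply by $u$, integrate over $[1+\delta,2]$, and
use \eqref{eq: u} and \eqref{eq: p}. The result is
\begin{equation}
\label{eq: yz}
y\leq z+C\eps^2,\qquad\text{where }\
z=\sum_{t,t'}w_tw_{t'}\big(\psi(t)+\psi(t')-1\big)_+ .
\end{equation}

\emph{Step 5: conclusion.} The quantity $(\psi(t)+\psi(t')-1)_+$ is at most
$\psi(t)\psi(t')$, because $0\leq\psi\leq1$. It is also at most
$(t-\frac12)_++(t'-\frac12)_+$, because $\psi(t)\leq t^*$. Hence
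$$\sqrt z\leq\sum_tw_t\psi(t)\qquad\text{and}\qquad z\leq\sum_tw_t(2t-1)_+ .$$
Now $\kappa\psi(t)+(1-\kappa)(2t-1)_+\leq t$ on $[0,1]$. For $t\leq1/2$ this
follows from $\psi(t)\leq t/\kappa$, and for $t\geq1/2$ it follows from
$\psi(t)=t\geq2t-1$. So $\Psi(z)\leq\sum_ttw_t$. By \eqref{eq: yz} and the
subadditivity of $\Psi$ we have $\Psi(y)\leq\Psi(z)+C\eps$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: tail}]
By Proposition \ref{prop: UW} the event is contained in $E=\{W\leq1-y'\}$, where
$y'=y-C/L$. If $y'<0$ the claimed bound is larger than one, for a suitable
constant. Suppose that $y'\geq0$, so that $\Psi(y)\leq\Psi(y')+C\eps$, and write
$\mu^{\otimes n}(E)=e^{-snL}$. As $\Psi(y)\leq1$, we may assume that $s\leq1$.

Let $Q$ be $\mu^{\otimes n}$ conditioned on $E$. Its relative entropy is $snL$.
With the $m$ of Lemma \ref{lem: pinning}, the inequality
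$$D(q\|\mu)+\frac n{L^2}\,\mathcal I\leq sL+C$$
holds for the expectation, and therefore it holds with positive probability. Fix
a value of $(x_1,\dots,x_m)$ for which it holds and for which the conditional law
is symmetric and carried by $E$. Then $\mathcal I\leq L^4/n$, and Proposition
\ref{prop: key} applies with $y'$. Since $\int q\log^+q\,d\mu\leq D(q\|\mu)+1$, it
gives $\Psi(y')\leq s+C\eps$.
\end{proof}

\section{Manifolds that hold a crystal}
\label{sec: manifolds}

We need manifolds with a dense packing by large balls and with a spectral gap that
does not deteriorate as the balls grow. For surfaces, examples of this kind go
back to the Platonic surfaces of Brooks \cite{BrooksP}. Here we also need the
injectivity radius to tend to infinity while the balls stay fixed. All constants
in this section are absolute.

\begin{theorem}[Existence of the manifolds]
\label{theo: manifolds}
Let $d\in\{2,3\}$. There exist $\kappa,K,\rho_0>0$ such that for every
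$\rho<\rho_0$ there is a sequence of $\kappa$-admissible manifolds that hold a
crystal with constant $K$ and whose injectivity radii tend to infinity.
\end{theorem}

\subsection{The base orbifolds}

For every large integer $N$ we describe a closed orientable orbifold
$O_N=\Gamma_N\backslash\HH^d$, a subset $\Sigma_N\subset O_N$ and a number
$T_N\to\infty$ with the following properties.
\begin{itemize}
\item[(O1)] We have $\vol(O_N)\asymp1$, and $\Gamma_N$ is conjugate in
$\mathrm{PSL}_2(\mathbb C)$ to a group of matrices with algebraic entries.
\item[(O2)] The preimage of $\Sigma_N$ in $\HH^d$ is a union of points if $d=2$,
or of lines if $d=3$, at mutual distances at least $2T_N$.
\item[(O3)] The points at distance at least $T_N-1$ from $\Sigma_N$ lie in a
compact connected manifold with boundary $Y_N\subset O_N\setminus\Sigma_N$ such
that $\pi_1(Y_N)\to\Gamma_N$ is onto. The $Y_N$ are uniformly bi-Lipschitz to a
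fixed manifold $Y$, and $\pi_1(Y)$ is generated by two elements $s_1,s_2$.
\end{itemize}

For $d=2$, let $O_N$ be the double of the equilateral triangle with angles
$\pi/N$, so that $\Gamma_N$ is the $(N,N,N)$ triangle group. Let $\Sigma_N$ be the
three vertices and let $2T_N$ be the length of a side. Then
$\vol(O_N)=2\pi(1-3/N)$ and $\cosh T_N=1/(2\sin(\pi/2N))$, so $e^{T_N}\asymp N$.
Let $Y_N$ be the pair of pants obtained by removing the open discs of radius
$T_N-1$ around the vertices. As $N\to\infty$ it converges to the double of an
ideal triangle truncated by horocycles. This gives (O3).

For $d=3$, let $X$ be the complement of the figure-eight knot. It is hyperbolic,
with one cusp, and its fundamental group has two generators. Let $O_N$ be its
$(N,1)$ Dehn filling and let $\Sigma_N$ be the core curve. We use Thurston's
hyperbolic Dehn filling theorem \cite[Chapter E]{BP} in the following form. For
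large $N$, $O_N$ is a closed hyperbolic manifold, $\Sigma_N$ is a closed geodesic
and $\vol(O_N)\to\vol(X)$. For each small enough fixed $\iota>0$, the $\iota$-thin
part of $O_N$ is eventually an embedded round tube about $\Sigma_N$, and the
$\iota$-thick part converges to that of $X$ in the bi-Lipschitz sense. By
\cite[Section 4]{NZ}, the length of $\Sigma_N$ is $\ell_N\asymp N^{-2}$.

Fix one such $\iota$ and let $T_N$ be the radius of the tube. The volume
$\pi\ell_N\sinh^2T_N$ of the tube tends to that of the cusp, so
$e^{2T_N}\asymp1/\ell_N$. We take for $Y_N$ the $\iota'$-thick part, where
$\iota'<\iota$ is fixed and small enough for $Y_N$ to contain the unit
neighborhood of the $\iota$-thick part. The algebraicity in (O1) is a consequence
of rigidity \cite[Chapter 3]{MR}.

\subsection{Covers with a uniform spectral gap}

Uniformity in $N$ will come from the following theorem of Breuillard and Gamburd
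\cite{BG}. There are a constant $C$ and a set of primes of density one such that,
for every $p$ in this set, every pair $s_1,s_2$ generating
$\mathrm{SL}_2(\mathbb F_p)$ and every function $f$ of mean zero on this group,
\begin{equation}
\label{eq: BG}
\sum_\gamma f(\gamma)^2\leq C\sum_\gamma\sum_{i=1,2}
\big(f(\gamma s_i)-f(\gamma)\big)^2 .
\end{equation}
The same holds for $\mathrm{PSL}_2(\mathbb F_p)$ when $p\geq5$, because a
generating pair lifts to a generating pair.

\begin{proposition}[Expanding covers]
\label{prop: covers}
There is $c>0$ such that, for every large $N$, the orbifold $O_N$ has a sequence
of finite covers that are manifolds with $\lambda_1\geq c$ and whose injectivity
radii tend to infinity.
\end{proposition}

\begin{proof}
We first construct finite quotients as in \cite{LR}. By (O1), the entries of the
finitely generated group $\Gamma_N$ lie in $\mathcal O[1/a]$, where $\mathcal O$
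is the ring of integers of a number field and $a$ is a positive integer. The primes
that split completely in this field have positive density, so infinitely many of
them satisfy \eqref{eq: BG}. For such a prime $p\nmid a$, reduction modulo a prime
above $p$ gives a homomorphism $\Gamma_N\to\mathrm{PSL}_2(\mathbb F_p)$. Let $M$
be the cover of $O_N$ associated with its kernel.

A given non-trivial element of $\Gamma_N$ lies in the kernel for finitely many $p$
only. By cocompactness, only finitely many conjugacy classes of $\Gamma_N$ move
some point by less than a given distance. So $M$ is a manifold for large $p$, and
$\inj M\to\infty$. By Dickson's classification, a proper subgroup of
$\mathrm{PSL}_2(\mathbb F_p)$ is metabelian or has at most $60$ elements. Since
$\Gamma_N$ is infinite and not metabelian, the homomorphism is onto for large $p$.
By (O3), the images of $s_1$ and $s_2$ then generate
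$\mathrm{PSL}_2(\mathbb F_p)$.

Let $\tilde Y\subset M$ be the preimage of $Y_N$. Take $f\in C^\infty(M)$ and let
$\bar f$ be its mean over $\tilde Y$. We claim that
\begin{equation}
\label{eq: core}
\|f-\bar f\|_{L^2(\tilde Y)}\leq C\|\nabla f\|_{L^2(\tilde Y)} .
\end{equation}
This is the usual comparison between covers and Cayley graphs (see \cite{Brooks}).
By (O3) we may use the metric of $Y$. In the universal cover of $Y$, fix a bounded
fundamental domain $D_0$ and a compact connected Lipschitz domain
$D_1\supset D_0\cup s_1D_0\cup s_2D_0$. By the Poincar\'e inequality of $D_1$, the
Dirichlet energy of $f$ on $\gamma D_1$ controls the variance of $f$ on
$\gamma D_0$. It also controls the squared differences between the means of $f$ on
$\gamma D_0$ and on $\gamma s_iD_0$. Let $\gamma$ run over representatives of
$\mathrm{PSL}_2(\mathbb F_p)$. The sets $\gamma D_1$ cover $\tilde Y$ with bounded
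multiplicity. Summing over $\gamma$ and applying \eqref{eq: BG} to the means gives
(\ref{eq: core}).

Finally, let $r$ be the distance in $M$ to the preimage of $\Sigma_N$. On
$\{0<r<T_N\}$ we have $\Delta r=\coth r$ if $d=2$ and $\Delta r=\coth r+\tanh r$
if $d=3$. In both cases $\Delta r\geq1$. If $\varphi$ is Lipschitz and vanishes on
$\{r\geq T_N\}$, then
$$\int\varphi^2\leq\int\varphi^2\Delta r=-2\int\varphi\,\partial_r\varphi .$$
There is no boundary term because $\{r=0\}$ has codimension two. So
$\|\varphi\|_{L^2}\leq2\|\nabla\varphi\|_{L^2}$. Take
$\varphi=\min(1,(T_N-r)_+)\,(f-\bar f)$. The cutoff equals one outside $\tilde Y$,
so
$$\|f-\bar f\|_{L^2(M)}\leq2\|\nabla f\|_{L^2(M)}+3\|f-\bar f\|_{L^2(\tilde Y)}
\leq C\|\nabla f\|_{L^2(M)} ,$$
with $C$ independent of $N$ and $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: manifolds}]
We choose $N$ in terms of $\rho$ and we keep the covers $M$ of Proposition
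\ref{prop: covers} with $\inj M\geq10R$. They are $\kappa$-admissible for an
absolute $\kappa$. It remains to check \eqref{eq: crystal}, which we do with
$T=T_N-1$.

If $d=2$, take $N=\lfloor3/(2\pi\rho)\rfloor$, so that $T=R+O(1)$. The preimage of
$\Sigma_N$ in $M$ consists of $3V/(N\vol(O_N))\geq n$ points. Let the $E_i$ be the
unit balls around $n$ of them. They are at mutual distance at least $2T$ by (O2),
and $\|A_T\chi_i\|^2_{L^2(\vol)}\leq1/|B_T|\leq C\rho$.

If $d=3$, let $\rho_N=\ell_N/(4T_N\vol(O_N))\asymp1/(N^2\log N)$, and take the
largest $N$ with $\rho_N\geq\rho$. Then $\rho\asymp\rho_N\asymp e^{-2T}/T$, so
$T=R-\frac12\log L+O(1)$. The preimage of $\Sigma_N$ is a union of closed
geodesics. Their total length is $\ell_NV/\vol(O_N)$, and each one has length at
least $20R\geq12T_N$. We can therefore place on them at least $\rho_NV\geq n$ arcs
of length $T_N$, separated by gaps of length at least $2T_N$. Let the $E_i$ be the
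unit neighborhoods of $n$ of these arcs. They are at mutual distance at least $2T$
by (O2).

The $T$-neighborhood of $E_i$ lies in an embedded ball, so the last condition can
be checked in $\HH^3$. If $o$ is the midpoint of $x$ and $y$, then for every point
$z$
$$\cosh\dist(z,x)+\cosh\dist(z,y)=2\cosh\dist(z,o)\,\cosh\tfrac12\dist(x,y).$$
Thus $B(x,T)\cap B(y,T)$ lies in the ball of radius
$T-\frac12\dist(x,y)+\log4$ about $o$. Its volume is at most
$Ce^{2T-\dist(x,y)}$. Moreover $\vol(E_i)\geq cT$, and the part of $E_i$ in a ball
of radius $s$ has volume at most $C(1+s)$. Hence
$$\|A_T\chi_i\|_{L^2(\vol)}^2
\leq Ce^{-2T}\iint e^{-\dist(x,y)}\chi_i(x)\chi_i(y)\,d\vol(x)\,d\vol(y)
\leq\frac{Ce^{-2T}}T\leq C\rho ,$$
as required.
\end{proof}

\section{Proof of the phase transition for Coulomb gases}
\label{sec: final}

\begin{proof}[Proof of Theorems \ref{theo: main} and \ref{theo: concentration}]
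We use Section \ref{sec: general} with $\nu=\mu^{\otimes n}$, $v=nL$ and
$\theta=C\eps$, where $C$ is large. Then $1+v\leq e^{v\theta}$ and
$\mathsf P_b=\PP_\beta$. On every $\kappa$-admissible manifold, Assumption
\eqref{eq: A} holds by Proposition \ref{prop: UW} and Theorem \ref{theo: tail}.
Assumption \eqref{eq: B} holds for $b\leq1$ by Proposition \ref{prop: fluid}. On
the manifolds of Theorem \ref{theo: manifolds} it also holds for $b\geq1$, by
Proposition \ref{prop: solid}. Theorem \ref{theo: general} and \eqref{eq: rate}
now give Theorem \ref{theo: concentration}.

The constants $\kappa$ and $K$ of Theorem \ref{theo: manifolds} do not depend on
$\rho$. So $40\theta/\kappa=O(\eps)$ is as small as we wish once $\rho_0$ is
small. For fixed $\rho<\rho_0$ we have $v=nL\to\infty$ along the sequence of
manifolds. Corollary \ref{cor: corner} then provides a subsequence with all the
properties stated in Theorem \ref{theo: main}.
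\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: localization}]
The function $F_M$ is convex, and
$$F_M'(b)=-\EE U,\qquad
s:=\frac{D(\PP_\beta\|\mu^{\otimes n})}{nL}=bF_M'(b)-F_M(b).$$
We use the notation of Section \ref{sec: entropy} with $Q=\PP_\beta$. By symmetry,
$\PP_\beta(x_n\in\Omega)=\EE\,q(\Omega)$.

Suppose that $b<1$. By Theorem \ref{theo: concentration},
$F_M'(b)\leq(F_M(1)-F_M(b))/(1-b)\leq1+C_b\eps$, and so $s\leq C_b\eps$. For
$m\leq n/2$, Lemma \ref{lem: pinning} gives $\EE D(q\|\mu)\leq C_b\eps L$. The
first claim follows from the entropy inequality
$q(\Omega)\log(1/\mu(\Omega))\leq D(q\|\mu)+\log2$.

Suppose that $b>1$. In the same way $F_M'(b)\geq2-C_b\eps$. Proposition
\ref{prop: UW} then gives $\EE W\leq C_b\eps$ and $F_M'(b)\leq2+C/L$, so that
$s\leq1+C_b\eps$. We may assume that $s\leq2$, since otherwise $C_b\eps>1$ and
there is nothing to prove. Take $m$ from Lemma \ref{lem: pinning} and let
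$\Omega=\{q>\rho^{\alpha-1}\}$. Then $\mu(\Omega)\leq\rho^{1-\alpha}$. Put
$\bar W=\EE[W\mid x_1,\dots,x_m]$. By Markov's inequality we have
$\mathcal I\leq L^4/n$ and $\bar W\leq1$ outside an event of probability
$C_b\eps$. When both inequalities hold, Proposition \ref{prop: key} with
$y=1-\bar W$ gives
$$1-\bar W\leq\Psi(1-\bar W)\leq1-\alpha\,q(M\setminus\Omega)+C\eps .$$
Taking expectations, we obtain $\EE\,q(M\setminus\Omega)\leq C_b\eps/\alpha$.
\end{proof}

\end{document}
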